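\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{\left|\mkern-1.5mu\left|\mkern-1.5mu\left|#1\right|\mkern-1.5mu\right|\mkern-1.5mu\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hl}{\hat\lambda}
\begin{document}
\title[Angular multigrid for forward-peaked scattering]
{A uniformly convergent angular multigrid method for radiative transfer with forward-peaked scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an angular multigrid method for the discrete ordinates equations in three dimensions, discretized in space by upwind discontinuous Galerkin elements on a tensor product mesh. We prove that its rate of convergence is independent of the mesh, the polynomial degree, the number of ordinates, the Legendre order, the anisotropy and the optical thickness. The Fokker--Planck limit and vanishing absorption are included. A cycle costs a bounded number of source iterations, together with $o(M)$ applications of a scalar diffusion preconditioner, where $M$ is the number of ordinates. For heterogeneous media the number of cycles grows, up to logarithms, at most like the square root of the contrast.
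\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}
Let $\Omega=I_1\times I_2\times I_3$ be a box in $\R^3$, $\Sp$ be the unit sphere and $f\in L_2(\Omega\times\Sp)$. The radiative transfer problem is to find the angular flux $u(x,s)$ such that
\begin{equation}\label{eq:RTE}
 s\cdot\nabla u+\sum_{l\ge0}\lambda_l(x)P_lu=f\qquad\text{in }\Omega\times\Sp
\end{equation}
and $u=0$ on the inflow boundary. Here $P_l$ is the projection onto the spherical harmonics of degree $l$, $\lambda_0=\sigma_a\ge0$ is the absorption, and $\lambda_l-\lambda_0$ is the rate at which scattering damps the moments of degree $l$. The Henyey--Greenstein model (with $0\le g<1$) and the Fokker--Planck model are given by
\begin{equation}\label{eq:Models}
 \lambda_l=\sigma_a+\sigma_s(1-g^l)\qquad\text{and}\qquad
 \lambda_l=\sigma_a+\tfrac12\sigma_{\rm tr}\,l(l+1).
\end{equation}

The discrete ordinates method retains the moments of degree $<n$ and uses $M\ge n^2$ directions. Its basic solver is the source iteration, which lags the scattering and performs a \emph{sweep}, i.e., one transport solve for each direction. Diffusion synthetic acceleration (DSA) takes care of the isotropic part of the error \cite{AL}. The convergence is then governed by $\lambda_1/\lambda_n$, which is small for forward-peaked scattering and can be of order $n^{-2}$ in the Fokker--Planck limit.

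Our goal is a multigrid method in the angular variable that does not deteriorate in this limit. We will show (Theorems~\ref{thm:Main} and~\ref{thm:Cost}) that, for media of bounded contrast, the error can be reduced by a factor $\varepsilon$ with $O(\log(1/\varepsilon))$ sweeps and $O(M^{0.95}\log(1/\varepsilon))$ applications of a scalar diffusion preconditioner. There are three ingredients.
\begin{itemize}
\item Dividing the Legendre order by $q$ changes the collision operator by a factor of up to $q^2$. If the coarse cross sections are multiplied by $q$, a Peaceman--Rachford iteration \cite{PR,LM} bridges this gap in $O(q\log q)$ steps, while the number of directions drops by $q^2$. Such a balance between inner iterations and coarsening is familiar from the algebraic multilevel iteration \cite{AV}.
\item After a sweep the residual involves only the low moments. On these moments two accurate quadrature rules define the same operator up to a small \emph{relative} error in an energy norm, uniformly in the spatial frequency. At high frequencies this is a discrete form of velocity averaging \cite{GLPS}.
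\item A unitary dilation \cite{SF} carries this Fourier estimate over to the bounded domain and to nonuniform meshes.
\end{itemize}

Angular multigrid was introduced for slabs by Morel and Manteuffel \cite{MM}, whose method has a spectral radius of about $0.6$ in the Fokker--Planck limit. Its extension to two dimensions by Pautz, Morel and Adams \cite{PMA} is unstable unless the corrections are filtered, and with the filter the spectral radius is not bounded away from $1$ (cf.\ \cite{TRM}). Later variants \cite{TRM,BM,FMB,LP} are supported by computations and local Fourier analysis. For the provably convergent iterations of \cite{DPS,BS} for anisotropic scattering, the guaranteed rate is the scattering ratio, which tends to $1$ in the Fokker--Planck limit. Monotone discretizations can be treated in almost linear time by randomized solvers for directed Laplacians \cite{CKP}, but Legendre expansions and higher order elements are not monotone in general. The closest analysis is that of Schlottbom \cite{S}, who proved uniform convergence of DSA on convex domains for \emph{isotropic} scattering. He transfers whole-space Fourier estimates by extending the flux into an absorbing exterior, and our dilation plays the same role for the discrete problem. As far as we know, no angular multigrid method has previously been proved to converge uniformly in the Fokker--Planck limit in more than one space dimension.

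Section~\ref{sec:Discrete} describes the discrete problem and the energy norm, and Section~\ref{sec:MG} the algorithms. The stability and approximation properties obtained in Section~\ref{sec:SA} lead to the convergence and complexity theorems of Section~\ref{sec:Convergence}. The limitations of the theory are discussed in Section~\ref{sec:Conclusions}.

The letter $C$ and the symbol $O(\cdot)$ stand for constants that may depend on the spatial polynomial degree $p$ and on the constant $c_0$ in \eqref{eq:B}, but on nothing else.

\section{A Discrete Ordinates Method}\label{sec:Discrete}
\subsection{The Discrete Problem}
Let $X_j$ be the space of discontinuous piecewise polynomials of degree $\le p$ on an arbitrary partition of $I_j$, with the $L_2$ inner product. The upwind derivative $D_j:X_j\to X_j$ is defined by
\[
 (D_jv,w)=\sum_{(a,b)}\Big(\int_a^bv'w\,dx+\big(v(a^+)-v(a^-)\big)w(a^+)\Big),
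\]
where the sum is over the cells and $v$ is extended by zero. Integration by parts shows that $(D_jv,v)$ is half the sum of the squared jumps of $v$, including those at the two end points. If $D_jv=zv$ with $\operatorname{Re}z=0$, then $v$ has no jumps and $v'=zv$, so that $v=0$. Hence
\begin{equation}\label{eq:D}
 D_j+D_j^*\ge0,\quad\text{and the eigenvalues of $D_j$ have positive real parts.}
\end{equation}
On $X=X_1\otimes X_2\otimes X_3$, whose dimension we denote by $N$, the upwind discretization of $s\cdot\nabla$ is
\[
 T(s)=\sum_{j=1}^3\big(\max(s_j,0)D_j+\max(-s_j,0)D_j^*\big).
\]
By \eqref{eq:D}, $T(s)$ is nonsingular and $(T(s)v,v)\ge0$. Note also that $T(-s)=T(s)^*$. For $\sigma>0$, a \emph{transport solve} with $\sigma+T(s)$ takes $O(N)$ operations.

A \emph{rule of degree $m$} is a finitely supported probability measure $\nu$ on $\Sp$ that is invariant under $s\mapsto-s$ and agrees with the normalized surface measure $ds$ on the polynomials of degree $\le m$. The product Gauss rule of degree $m$ has at most $(m+2)^2$ nodes. We write $V_\nu=L_2(\nu;X)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $(Tv)(s)=T(s)v(s)$.

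Let $n\ge2$ and let $\mu$ be a rule of degree $2n-2$ with $M$ nodes. The polynomials of degree $<n$ embed isometrically into $L_2(\mu)$. Therefore $M\ge n^2$, and $P_0,\dots,P_{n-1}$ are mutually orthogonal projections in $V_\mu$. The discrete problem is to find $u_*\in V_\mu$ such that
\begin{equation}\label{eq:Discrete}
 (T+L)u_*=f,\qquad L=\sum_{l<n}\lambda_lP_l+\lambda_n\Big(I-\sum_{l<n}P_l\Big).
\end{equation}
This is the usual Legendre expansion with the extended transport correction. Nonzero inflow data would only change $f\in V_\mu$.

We assume that the $\lambda_l$ are constant on each cell, that $0\le\lambda_0\le\lambda_1$, and that there are numbers $\kappa\ge3$ and $\hl_1,\dots,\hl_n>0$ such that
\begin{equation}\label{eq:Hyp}
 \hl_l\ \text{is nondecreasing},\qquad \hl_l/l^2\ \text{is nonincreasing},\qquad
 \kappa^{-1}\hl_l\le\lambda_l(x)\le\kappa\hl_l .
\end{equation}
We also fix a cellwise constant function $\hl_0$ with $0\le\hl_0\le\hl_1$ and $\kappa^{-1}\hl_0\le\lambda_0\le\kappa\hl_0$. The choice $\hl_0=\min(\lambda_0,\hl_1)$ is always possible. The optical thickness is $\tau=\hl_1\operatorname{diam}\Omega$.

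\begin{remark}
Both sequences in \eqref{eq:Models} have the monotonicity required in \eqref{eq:Hyp}, for all values of the parameters. Thus $\kappa^2$ only measures the spatial contrast of the medium, whose pattern is arbitrary.
\end{remark}

\subsection{A Fourier Representation}
For $\sigma>0$ we define
\[
 F(s)=\sigma(\sigma+T(s))^{-1},\qquad Y(s)=T(s)F(s)=\sigma(I-F(s)),
\]
and denote by $F$ and $Y$ the corresponding operators on $V_\nu$. Let
\[
 \varphi(t)=\frac{\ii t}{1+\ii t},\qquad\text{so that}\quad\operatorname{Re}\varphi(t)=\frac{t^2}{1+t^2}.
\]
The next lemma is an explicit form of the Sz.-Nagy dilation \cite{SF}. We write $\langle\cdot,\cdot\rangle$ for the inner product of the complexification $X_{\mathbb C}$.

\begin{lemma}\label{lem:Fourier}
There is a linear isometry $v\mapsto\hat v$ from $X$ into $L_2(\R^3;X_{\mathbb C})$ such that
\begin{equation}\label{eq:Fourier}
 (Y(s)v,w)=\sigma\int_{\R^3}\varphi(s\cdot\xi/\sigma)\langle\hat v(\xi),\hat w(\xi)\rangle\,d\xi
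 \qquad\forall\,v,w\in X,\ s\in\Sp,\ \sigma>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $D=D_j$. For $v\in X_j$, put $\tilde v(r)=(D+D^*)^{1/2}e^{-rD}v$ for $r>0$ and $\tilde v(r)=0$ for $r<0$. Since $e^{-rD}\to0$ by \eqref{eq:D}, integrating the derivative of $(e^{-rD}e^{-tD}v,e^{-rD}w)$ with respect to $r$ gives
\[
 (e^{-tD}v,w)=\int_\R(\tilde v(r+t),\tilde w(r))\,dr=\int_\R e^{-\ii t\xi}\langle\hat v,\hat w\rangle\,d\xi\qquad\forall\,t\ge0,
\]
where $\hat v(\xi)=(2\pi)^{-1/2}\int e^{\ii r\xi}\tilde v(r)\,dr$. Taking adjoints, we get the same formula for $e^{-tD^*}$ with $e^{\ii t\xi}$ in place of $e^{-\ii t\xi}$. The tensor product of the three isometries therefore satisfies
\[
 (e^{-tT(s)}v,w)=\int_{\R^3}e^{-\ii t\,s\cdot\xi}\langle\hat v,\hat w\rangle\,d\xi\qquad\forall\,t\ge0,\ s\in\Sp,
\]
and \eqref{eq:Fourier} follows by the Laplace transform.
\end{proof}

\subsection{An Energy Norm}
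We call $(L,\sigma)$ an \emph{admissible pair} on $V_\nu$ if $L$ is symmetric, $\sigma>0$ and $0\le L\le\sigma$. For such a pair we define
\[
 K=T+L,\qquad R=I-L/\sigma,
\]
and
\begin{equation}\label{eq:Norm}
 \|v\|_L^2=(Lv,v),\qquad|v|_\sigma^2=(Yv,v),\qquad\tn{v}^2=\|v\|_L^2+|v|_\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:Basic}
For any $v\in V_\nu$ and $w=Fv$, we have
\begin{align}
 |v|_\sigma^2&=(Tw,w)+\sigma^{-1}\|Tw\|^2\le\sigma\|v\|^2,\label{eq:Basic1}\\
 |v|_\sigma^2&\le2(Tv,v)+\sigma^{-1}\|Tv\|^2,\label{eq:Basic2}\\
 |v|_{\sigma'}^2&\le\max(\sigma/\sigma',\sigma'/\sigma)\,|v|_\sigma^2\qquad\forall\,\sigma'>0.\label{eq:Basic3}
\end{align}
Moreover $\tn{\cdot}$ is a norm and $K$ is nonsingular.
\end{lemma}
\begin{proof}
The identity in \eqref{eq:Basic1} follows from $Yv=Tw$ and $v=w+Tw/\sigma$. Since $(T^*z,z)\ge0$ for $z=F^*v$, we have $(Fv,v)\ge\|F^*v\|^2$ and hence
\[
 |v|_\sigma^2\le\sigma(\|v\|^2-\|F^*v\|^2).
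\]
This gives the inequality in \eqref{eq:Basic1}. It also gives \eqref{eq:Basic2}, because
$2\|v\|^2=2(F^*v,F^{-1}v)\le\|F^*v\|^2+\|v+Tv/\sigma\|^2$.
The estimate \eqref{eq:Basic3} follows from \eqref{eq:Fourier} by comparing $\sigma' t^2/(\sigma'^2+t^2)$ with $\sigma t^2/(\sigma^2+t^2)$.

Since $T$ is nonsingular, $|\cdot|_\sigma$ is a norm by \eqref{eq:Basic1}. Finally $Kv=0$ implies $(Lv,v)=0$, so that $Lv=0$, $Tv=0$ and $v=0$.
\end{proof}

We identify $X$ with the isotropic functions in $V_\nu$. On $X$ the norm $|\cdot|_\sigma$ is described by the symmetric operator
\[
 \cD=\cD_1+\cD_2+\cD_3,\qquad\cD_j=\tfrac12\big(Y(e_j)+Y(e_j)^*\big),
\]
where $e_1,e_2,e_3$ are the coordinate vectors. On scales longer than $1/\sigma$ it corresponds to $-\sigma^{-1}\Delta$.

\begin{lemma}\label{lem:Isotropic}
If $\nu$ is a rule of degree $2$, then
\begin{equation}\label{eq:Isotropic}
 \tfrac19(\cD\phi,\phi)\le|\phi|_\sigma^2\le(\cD\phi,\phi)\qquad\forall\,\phi\in X .
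\end{equation}
We also have
\begin{equation}\label{eq:DBounds}
 \sigma(1+C\sigma|I_j|)^{-2}\le\cD_j\le\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Let $a(\xi)=|\xi|^2/(1+|\xi|^2)$. As $\int(s\cdot\xi)^2d\nu=|\xi|^2/3$, the function $\int\operatorname{Re}\varphi(s\cdot\xi)\,d\nu$ lies between $a/3$ and $a$, while $\sum_j\operatorname{Re}\varphi(\xi_j)$ lies between $a$ and $3a$. Hence \eqref{eq:Isotropic} follows from \eqref{eq:Fourier}.

By \eqref{eq:Basic1} for the single direction $e_j$, we have $\sigma^{-1}Y(e_j)^*Y(e_j)\le\cD_j\le\sigma$. Since $Y(e_j)^{-1}=D_j^{-1}+\sigma^{-1}$, it remains to show that $\|D_j^{-1}\|\le C|I_j|$. Let $D_jv=w$ and let $(a,b)$ be a cell. Testing with the indicator function of the cells to its left gives $|v(a^-)|\le|I_j|^{1/2}\|w\|$. On $(a,b)$ the function $v-v(a^-)$ solves the one-cell problem with zero inflow, so by scaling its norm is at most $C(b-a)\|w\|_{L_2(a,b)}$. Summation over the cells completes the proof.
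\end{proof}

\section{Multigrid Algorithms}\label{sec:MG}
\subsection{The Levels}
Let $J\ge1$ be the smallest integer with $8^J\ge n$, and let $n_k=\min(8^k,n)$ for $0\le k\le J$. The collision operator and the total cross section on level $k$ are
\begin{equation}\label{eq:Lk}
 L_k=8^{J-k}\Big[\sum_{l<n_k}\hl_lP_l+\hl_{n_k}\Big(I-\sum_{l<n_k}P_l\Big)\Big],\qquad\sigma_k=8^{J-k}\hl_{n_k}.
\end{equation}
The pair $(L_k,\sigma_k)$ is admissible on $V_\nu$ for every rule $\nu$ of degree $2n_k-2$. Let $W_k$ be the space of $X$-valued polynomials on $\Sp$ of degree $<n_k$. We regard it as a subspace of each of these $V_\nu$. The inner product of $W_k$ and the action of $L_k$ on it do not depend on $\nu$, and $R=I-L_k/\sigma_k$ maps $V_\nu$ into $W_k$ and vanishes on the orthogonal complement of $W_k$.

Let $\rho\ge2$ be the integer given by Lemma~\ref{lem:Quadrature} below for $\epsilon=10^{-5}$. It is an absolute constant. We take $\mu_k=\mu$ if $\rho n_k>n$, and otherwise $\mu_k$ is the product Gauss rule of degree $\rho n_k$. We write $V_k=V_{\mu_k}$, so that $V_J=V_\mu$. Each $\mu_k$ has degree at least $\max(2,2n_k-2)$. Since $2n-2\ge n$,
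\begin{equation}\label{eq:Rules}
 \text{either $\mu_k=\mu_{k+1}$, or both are rules of degree $\rho n_k$.}
\end{equation}

Two admissible pairs $(L,\sigma)$ and $(L',\sigma')$ on the same space are said to be \emph{$q$-related} if $q^{-1}\le\sigma/\sigma'\le q$ and $L=\Theta L'$, where $\Theta$ is symmetric, commutes with $L'$ and satisfies $q^{-1}\le\Theta\le q$. By \eqref{eq:Hyp} we have $1\le\hl_{n_k}/\hl_{n_{k-1}}\le64$. Consequently
\begin{equation}\label{eq:Related}
 \begin{aligned}
 &(L_k,\sigma_k)\ \text{and}\ (L_{k-1},\sigma_{k-1})\ \text{are $8$-related on $V_k$},\\
 &(L,\kappa\hl_n)\ \text{and}\ (L_J,\sigma_J)\ \text{are $\kappa$-related on $V_J$},
 \end{aligned}
\end{equation}
where $L$ is the operator in \eqref{eq:Discrete}. In both cases $\Theta$ multiplies each moment by a ratio of cross sections, with $0/0=1$.

\subsection{A Diffusion Preconditioner}
On level $0$ we have $W_0=X$ and $L_0=\alpha P_0+\sigma_0(I-P_0)$, where $\alpha=8^J\hl_0\le\sigma_0$. Let $\cD$ be defined with $\sigma=\sigma_0$, and let $B$ be a symmetric operator on $X$ such that
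\begin{equation}\label{eq:B}
 c_0(\alpha+\cD)^{-1}\le B\le(\alpha+\cD)^{-1}
\end{equation}
for some $c_0>0$. If the absorption is comparable to a constant, which may be zero, one-dimensional solves suffice to build $B$. The construction below is akin to the exponential sums of \cite{G}.

\begin{lemma}\label{lem:B}
If $\hl_0$ is constant, there is an operator $B$ that satisfies \eqref{eq:B} with $c_0=1/60$ and can be applied in $O(N\log(n+\tau))$ operations.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma_0$ and $t_m=2^m/(4\sigma)$. The $\cD_j$ commute. By \eqref{eq:DBounds} and $\sigma\le8n\hl_1$, the spectrum of $\alpha+\cD$ lies in $[1/t_{m_*},1/t_0]$ for some $m_*=O(\log(n+\tau))$. Define
\[
 B=\frac14\sum_{m=0}^{m_*}t_m(1+t_m\alpha)^{-2}\prod_{j=1}^3(I+t_m\cD_j)^{-2}.
\]
On a joint eigenvector with $\alpha+\cD=x$, the product $(1+t_m\alpha)\prod_j(1+t_m\cD_j)$ lies between $1+t_mx$ and $e^{t_mx}$. Hence $4xB\le\sum_m\min(t_mx,1/(t_mx))\le4$, and a term with $t_mx\in[\frac12,1]$ gives $4xB\ge e^{-2}/2$. This proves \eqref{eq:B}.

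With $Z=I+D_j/\sigma$, the identity in \eqref{eq:Basic1} yields
\[
 (I+t\cD_j)^{-1}=Z\big[Z^*Z+\tfrac t2(D_j+D_j^*)+\tfrac t\sigma D_j^*D_j\big]^{-1}Z^*,
\]
and the bracket is positive definite and block tridiagonal along the mesh lines.
\end{proof}

\subsection{The Multigrid Cycle}
We denote by $MG_k(f,u)$ the output of the cycle for the equation $(T+L_k)u=f$ in $V_k$ with initial guess $u$.

\medskip\noindent\emph{Coarsest Level.}\quad
Let $F,Y,R$ belong to $(L_0,\sigma_0)$ on $V_0$. Define $S=R^{1/2}$, which maps $V_0$ into $X$, and the operator $A=\alpha+SYS$ on $X$. Starting from $\phi_0=Su$, we compute
\begin{equation}\label{eq:Richardson}
 \phi_m=\phi_{m-1}+\tfrac13B(SFf-A\phi_{m-1}),\qquad1\le m\le m_0,
\end{equation}
where $m_0$ is the smallest integer with $16(1-c_0/81)^{m_0}\le1/3000$. Then $MG_0(f,u)=F(S\phi_{m_0}+f/\sigma_0)$.

\medskip\noindent\emph{Two-Grid Step.}\quad
Let $0\le k<J$. We define a step $TG_k(f,u)$ for the equation $(T+L_k)u=f$ posed in the finer space $V_{k+1}$. With $F$ and $R$ belonging to $(L_k,\sigma_k)$, it consists of a sweep, a coarse correction and another sweep:
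\begin{equation}\label{eq:TG}
 \begin{aligned}
 u_1&=F(Ru+f/\sigma_k),\\
 d&=MG_k(\sigma_kR(u_1-u),0),\\
 TG_k(f,u)&=F(Ru_1+Rd+f/\sigma_k).
 \end{aligned}
\end{equation}
The function $\sigma_kR(u_1-u)$ is the residual of $u_1$. Both it and $Rd$ belong to $W_k$, so only moments are transferred between $V_{k+1}$ and $V_k$.

\medskip\noindent\emph{Peaceman--Rachford Iteration.}\quad
Let $(L,\sigma)$ and $(L',\sigma')$ be $q$-related, and let $\Phi(f,u)$ be an iteration step for $(T+L')u=f$. With $\Gamma=(I-\Theta)(I+\Theta)^{-1}$, the iteration for $(T+L)u=f$ with initial guess $u$ is
\begin{equation}\label{eq:PR}
 \begin{aligned}
 y_0&=u,& z_0&=(I-\Theta)u,\\
 y_m&=\Phi(f+L'z_{m-1},y_{m-1}),\qquad& z_m&=\Gamma(2y_m-z_{m-1}).
 \end{aligned}
\end{equation}

\medskip\noindent\emph{The Cycle.}\quad
For $k\ge1$, $MG_k(f,u)$ is the iterate $y_{50}$ of \eqref{eq:PR} with $L=L_k$, $L'=L_{k-1}$ and $\Phi=TG_{k-1}$.

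\medskip\noindent\emph{Outer Iteration.}\quad
To solve \eqref{eq:Discrete} we use \eqref{eq:PR} with $L'=L_J$, where $\Phi$ consists of $\lceil\log_{3000}(6\kappa)\rceil$ successive cycles $MG_J$. This iteration is not needed if $L=L_J$, which is the case of the models \eqref{eq:Models} with constant coefficients.

\section{Stability and Approximation Properties}\label{sec:SA}
\subsection{Stability}
\begin{lemma}\label{lem:Stability}
Let $(L,\sigma)$ be an admissible pair.
\begin{enumerate}
\item[(a)] The operators $F$, $R$ and $R^{1/2}$ have norm at most $\sqrt3$ with respect to $\tn{\cdot}$. Moreover $|v-R^{1/2}v|_\sigma\le\|v\|_L$.
\item[(b)] If $h=K^{-1}Lz$, then $\tn{h}\le\|z\|_L$ and $\|2h-z\|_L\le\|z\|_L$.
\item[(c)] If $(r,v)\le c\tn{v}$ for all $v$, then $\tn{r}\le2\sigma c$ and $\tn{K^{-1}r}\le4c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S$ be $R$ or $R^{1/2}$. Then $\|Sv\|_L\le\|v\|_L$ and $\sigma(I-S)^2\le L$. Hence $|v-Sv|_\sigma\le\|v\|_L$ by \eqref{eq:Basic1}, and $\tn{Sv}^2\le3\|v\|_L^2+2|v|_\sigma^2$. For $w=Fv=v-Tw/\sigma$ we have $\|w\|_L^2\le2\|v\|_L^2+2\sigma^{-1}\|Tw\|^2$. It then follows from \eqref{eq:Basic2} and \eqref{eq:Basic1} that
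\[
 \tn{w}^2\le2\|v\|_L^2+2(Tw,w)+3\sigma^{-1}\|Tw\|^2\le3\tn{v}^2 .
\]

(b) Since $Th=L(z-h)$, the estimate \eqref{eq:Basic2} gives
\[
 \tn{h}^2\le\|h\|_L^2+2(L(z-h),h)+\|z-h\|_L^2=\|z\|_L^2 .
\]
We also have $\|2h-z\|_L^2=\|z\|_L^2-4(Th,h)$.

(c) Taking $v=r$ and using $\tn{v}^2\le2\sigma\|v\|^2$, we find $\|r\|^2\le2\sigma c^2$ and $\tn{r}\le2\sigma c$. For $h=K^{-1}r$ we have $\|h\|_L^2+(Th,h)\le c\tn{h}$ and $\sigma^{-1}\|Th\|^2\le4c^2+2\|h\|_L^2$. Therefore \eqref{eq:Basic2} implies $\tn{h}^2\le3c\tn{h}+4c^2$, i.e., $\tn{h}\le4c$.
\end{proof}

\subsection{An Approximation Property}
For $\xi\in\R^3$ and $X_{\mathbb C}$-valued polynomials $\psi,\chi$ on $\Sp$, let
\[
 a_\nu(\psi,\chi)=\int_\Sp\varphi(s\cdot\xi)\langle\psi(s),\chi(s)\rangle\,d\nu(s),\qquad
 [\psi]_\nu^2=\operatorname{Re}a_\nu(\psi,\psi).
\]
The quadrature error for $a_\nu$ is controlled by the real part alone, and uniformly in $\xi$.

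\begin{lemma}\label{lem:Quadrature}
For every $\epsilon\in(0,1)$ there is an integer $\rho\ge2$ with the following property. If $m\ge1$, $\nu$ and $\nu'$ are rules of degree $\rho m$, and $\psi,\chi$ have degree $<m$, then
\begin{equation}\label{eq:Quadrature}
 |a_\nu(\psi,\chi)-a_{\nu'}(\psi,\chi)|\le\epsilon[\psi]_\nu[\chi]_\nu\qquad\forall\,\xi\in\R^3 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta=\epsilon^2/48$. Choose positive integers $\beta\ge6/\delta$ and $a$ such that $(x+1)/\sinh(x/2)\le\delta$ for all $x\ge a$. We take $\rho=a\beta+2$ and put $b=\beta m$. In this proof $\|\psi\|$ is the norm in $L_2(ds)$, which equals the norms in $L_2(\nu)$ and $L_2(\nu')$.

\smallskip\noindent\emph{The case $|\xi|\le b$.}
Let $d$ be the odd integer with $ab\le d\le ab+1$, let $C_d$ be the Chebyshev polynomial of degree $d$, and let
\[
 \omega(t)=\frac{\ii\,C_d(t/b)}{t\,C_d(\ii/b)} .
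\]
This is a polynomial of degree $d-1$ with $\omega(\ii)=1$. We have $|C_d(x)|\le\min(1,d|x|)$ on $[-1,1]$ and $|C_d(\ii/b)|=\sinh(d\operatorname{arsinh}(1/b))\ge\sinh(d/(2b))$. Therefore
\[
 (1+|t|)|\omega(t)|\le\frac{d/b+1}{\sinh(d/(2b))}\le\delta\qquad\text{for }|t|\le b .
\]
Since $\varphi(t)=\ii t+t^2/(1+\ii t)$, the polynomial
\[
 Q(t)=\ii t+t^2\,\frac{1-\omega(t)}{1+\ii t}
\]
of degree $\le d$ satisfies $|\varphi-Q|\le\delta\operatorname{Re}\varphi$ on $[-b,b]$. Both rules integrate $Q(s\cdot\xi)\langle\psi,\chi\rangle$ exactly, because $d+2m-2\le\rho m$. Hence
\begin{equation}\label{eq:Low}
 |a_\nu(\psi,\chi)-a_{\nu'}(\psi,\chi)|\le\delta\big([\psi]_\nu[\chi]_\nu+[\psi]_{\nu'}[\chi]_{\nu'}\big).
\end{equation}
Taking $\chi=\psi$ gives $[\psi]_{\nu'}^2\le2[\psi]_\nu^2$, so that \eqref{eq:Quadrature} holds with $3\delta\le\epsilon$ in place of $\epsilon$. Note that \eqref{eq:Low} is also valid for $\nu'=ds$.

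\smallskip\noindent\emph{The case $|\xi|>b$.}
Let $x=s\cdot\xi/|\xi|$, and let $U(x)$ be the mean of $|\psi|^2$ over the corresponding circle of latitude. Then $U$ is a polynomial of degree $\le2m-2$, $U\ge0$ on $[-1,1]$ and $\frac12\int_{-1}^1U\,dx=\|\psi\|^2$. The nonnegative trigonometric polynomial $U(\cos\theta)\sin^2\theta$ has degree $\le2m$ and mean at most $(2/\pi)\|\psi\|^2$. Each of its Fourier coefficients is bounded by the mean, so
\[
 (1-x^2)U(x)\le\frac{2(4m+1)}\pi\|\psi\|^2\qquad\text{for }|x|\le1.
\]
Writing $U=(1-x^2)U+x^2U$, we obtain
\[
 \int_\Sp\frac{|\psi|^2\,ds}{1+b^2x^2}\le\Big(\frac{4m+1}b+\frac1{b^2}\Big)\|\psi\|^2\le\delta\|\psi\|^2 .
\]
By \eqref{eq:Low} for the vector $b\xi/|\xi|$, replacing $ds$ by $\nu$ changes this integral by at most $2\delta\|\psi\|^2$. Consequently
\[
 \int_\Sp|1-\varphi(s\cdot\xi)|^2|\psi|^2\,d\nu=\int_\Sp\frac{|\psi|^2\,d\nu}{1+(s\cdot\xi)^2}\le3\delta\|\psi\|^2,
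\]
and the same is true for $\nu'$. It follows that $[\psi]_\nu^2\ge(1-3\delta)\|\psi\|^2$, and that $a_\nu(\psi,\chi)$ and $a_{\nu'}(\psi,\chi)$ both differ from $\int\langle\psi,\chi\rangle\,ds$ by at most $\sqrt{3\delta}\,\|\psi\|\|\chi\|$. This gives \eqref{eq:Quadrature}, since $2\sqrt{3\delta}/(1-3\delta)\le\epsilon$.
\end{proof}

Let $0\le k<J$ and consider the pair $(L_k,\sigma_k)$ on both $V_{k+1}$ and $V_k$. We mark the operators and norms on the coarser space $V_k$ by the subscript $c$. Let $G$ and $G_c$ be the compressions of $Y$ and $Y_c$ to $W_k$.

\begin{lemma}\label{lem:Approximation}
With $\epsilon=10^{-5}$ we have, for all $\psi,\chi\in W_k$,
\begin{gather}
 |((G-G_c)\psi,\chi)|\le\epsilon\tn{\psi}_c\tn{\chi}_c,\label{eq:Approx1}\\
 (1+\epsilon)^{-1}\tn{\psi}_c^2\le\tn{\psi}^2\le(1+\epsilon)\tn{\psi}_c^2 .\label{eq:Approx2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:Rules} we may assume that both rules have degree $\rho n_k$. For each $\xi$, the function $s\mapsto\widehat{\psi(s)}(\xi)$ is a polynomial of degree $<n_k$. We insert \eqref{eq:Fourier}, apply Lemma~\ref{lem:Quadrature} at the frequency $\xi/\sigma_k$ and use the Cauchy--Schwarz inequality in $\xi$. The result is
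\[
 |((G-G_c)\psi,\chi)|\le\epsilon(G_c\psi,\psi)^{1/2}(G_c\chi,\chi)^{1/2},
\]
together with the same bound with $G$ on the right-hand side. Both assertions follow, because $\|\psi\|_{L_k}$ is the same for the two rules.
\end{proof}

\section{Convergence Analysis}\label{sec:Convergence}
We say that a step $\Phi$ has \emph{contraction number} $\delta$ for an admissible pair if
\[
 \tn{K^{-1}f-\Phi(f,u)}\le\delta\tn{K^{-1}f-u}\qquad\forall\,f,u .
\]
Throughout this section $\eta=1/3000$.

\subsection{The Coarsest Level}
\begin{lemma}\label{lem:Coarsest}
The step $MG_0$ has contraction number $\eta$ for $(L_0,\sigma_0)$ on $V_0$.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma_0$, $u_*=K^{-1}f$ and $\phi_*=Su_*$. Then $u_*=F(S\phi_*+f/\sigma)$. Applying $S$ and using $\sigma(I-SFS)=A$ on $X$, we obtain $A\phi_*=SFf$.

The operator $A$ is symmetric because $Y(-s)=Y(s)^*$ and $\mu_0$ is invariant under $s\mapsto-s$. Moreover $(A\phi,\phi)=\|\phi\|_{L_0}^2+|S\phi|_\sigma^2$, so that Lemma~\ref{lem:Stability}(a) implies
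\begin{equation}\label{eq:A}
 \tfrac13\tn{\phi}^2\le(A\phi,\phi)\le3\tn{\phi}^2\qquad\forall\,\phi\in X .
\end{equation}
By \eqref{eq:Isotropic}, \eqref{eq:B} and \eqref{eq:A}, the spectrum of $\frac13BA$ lies in $[c_0/81,1]$. Hence each step of \eqref{eq:Richardson} reduces the error in the $A$-norm by the factor $1-c_0/81$. The error propagation operator of $MG_0$ is $FS(I-\frac13BA)^{m_0}S$. By \eqref{eq:A} and Lemma~\ref{lem:Stability}(a), its norm is at most $9\sqrt3\,(1-c_0/81)^{m_0}\le\eta$.
\end{proof}

\subsection{The Two-Grid Step}
\begin{lemma}\label{lem:TG}
If $MG_k$ has contraction number $\eta$ for $(L_k,\sigma_k)$ on $V_k$, then $TG_k$ has contraction number $1/250$ for $(L_k,\sigma_k)$ on $V_{k+1}$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lem:Approximation} and write $\sigma=\sigma_k$. Let $e=K^{-1}f-u$ and $\psi=Re\in W_k$. The error of $u_1$ in \eqref{eq:TG} is $F\psi$. From $K=\sigma+T-\sigma R$ and $F=I-Y/\sigma$ we find
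\[
 KF\psi=L_k\psi+RG\psi\qquad\text{and}\qquad K_cF_c\psi=L_k\psi+RG_c\psi .
\]
The first of these is the residual passed to $MG_k$. The exact solution of the coarse equation is therefore
\[
 d_*=F_c\psi+K_c^{-1}r,\qquad\text{where } r=R(G-G_c)\psi .
\]
For $v\in V_k$, \eqref{eq:Approx1} and Lemma~\ref{lem:Stability}(a) give
\[
 (r,v)=((G-G_c)\psi,Rv)\le\sqrt3\,\epsilon\tn{\psi}_c\tn{v}_c .
\]
It then follows from Lemma~\ref{lem:Stability}(c) and the assumption on $MG_k$ that
\begin{gather*}
 \tn{r/\sigma}_c\le2\sqrt3\,\epsilon\tn{\psi}_c,\qquad\tn{K_c^{-1}r}_c\le4\sqrt3\,\epsilon\tn{\psi}_c,\\
 \tn{d_*-d}_c\le\eta\tn{d_*}_c\le\sqrt3\,\eta(1+4\epsilon)\tn{\psi}_c .
\end{gather*}
The error after the second sweep is $F\chi$, where $\chi=RF\psi-Rd\in W_k$. Since $RF\psi-RF_c\psi=-r/\sigma$, we have
\[
 \chi=-r/\sigma-RK_c^{-1}r+R(d_*-d),
\]
and hence
\[
 \tn{\chi}_c\le\big(2\sqrt3\,\epsilon+12\epsilon+3\eta(1+4\epsilon)\big)\tn{\psi}_c\le(3\eta+16\epsilon)\tn{\psi}_c .
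\]
Finally \eqref{eq:Approx2} and Lemma~\ref{lem:Stability}(a) yield
\[
 \tn{F\chi}\le3(1+\epsilon)(3\eta+16\epsilon)\tn{e}\le\tfrac1{250}\tn{e}.\qedhere
\]
\end{proof}

\subsection{The Peaceman--Rachford Iteration}
\begin{lemma}\label{lem:PR}
Let $(L,\sigma)$ and $(L',\sigma')$ be $q$-related with $q\ge3$, and let $\Phi$ have contraction number $\delta$ for $(L',\sigma')$. Then the iterates \eqref{eq:PR} and $u_*=(T+L)^{-1}f$ satisfy, in the norm of $(L,\sigma)$,
\[
 \tn{u_*-y_m}\le2q\,\vartheta^m\tn{u_*-u},\qquad\text{where }\vartheta=\frac{q-1}{q+1}(1+6\delta).
\]
\end{lemma}
\begin{proof}
Let $K'$ and $\tn{\cdot}'$ belong to $(L',\sigma')$. By \eqref{eq:Basic3}, each of the norms $\tn{\cdot}$ and $\tn{\cdot}'$ is at most $\sqrt q$ times the other. Define
\[
 e_m=u_*-y_m,\quad\zeta_m=(I-\Theta)u_*-z_m,\quad a_m=\|\zeta_m\|_{L'},\quad b_m=\tn{e_m}' .
\]
Since $K'u_*=f+L'(I-\Theta)u_*$, the exact solution of the $m$-th inner equation is $u_*-h$, where $h=K'^{-1}L'\zeta_{m-1}$. By Lemma~\ref{lem:Stability}(b) we have $\tn{h}'\le a_{m-1}$, and therefore
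\[
 e_m=h+w,\qquad\text{where }\tn{w}'\le\delta\tn{e_{m-1}-h}'\le\delta(a_{m-1}+b_{m-1}).
\]
The update of $z$ gives
\[
 \zeta_m=\Gamma(2e_m-\zeta_{m-1})=\Gamma(2h-\zeta_{m-1}+2w).
\]
The operator $\Gamma$ is symmetric, commutes with $L'$ and has norm at most $\gamma=(q-1)/(q+1)$. Using Lemma~\ref{lem:Stability}(b) again, we arrive at
\begin{equation}\label{eq:Recursion}
 \begin{aligned}
 a_m&\le\gamma\big(a_{m-1}+2\delta(a_{m-1}+b_{m-1})\big),\\
 b_m&\le a_{m-1}+\delta(a_{m-1}+b_{m-1}).
 \end{aligned}
\end{equation}
Let $E=\sqrt q\tn{e_0}$. Then $b_0\le E$, and $a_0\le E$ because $\zeta_0=(I-\Theta)e_0$ and $(I-\Theta)^2\le q\Theta$. Since $2\gamma\ge1$, it follows from \eqref{eq:Recursion} by induction that $a_m\le\vartheta^mE$ and $b_m\le2\vartheta^mE$. We conclude that $\tn{e_m}\le\sqrt q\,b_m\le2q\,\vartheta^m\tn{e_0}$.
\end{proof}

\subsection{Convergence and Cost of the Multigrid Algorithm}
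\begin{theorem}\label{thm:Main}
Under the assumptions \eqref{eq:Hyp} and \eqref{eq:B}, the cycle $MG_k$ has contraction number $1/3000$ for $(L_k,\sigma_k)$ on $V_k$, for $0\le k\le J$. The outer iteration for \eqref{eq:Discrete} satisfies
\begin{equation}\label{eq:Main}
 \tn{u_*-y_m}\le2\kappa\Big(1-\frac1\kappa\Big)^m\tn{u_*-y_0}\qquad\forall\,m\ge0,
\end{equation}
where $\tn{\cdot}$ is the energy norm \eqref{eq:Norm} of the pair $(L,\kappa\hl_n)$.
\end{theorem}
\begin{proof}
The first assertion holds for $k=0$ by Lemma~\ref{lem:Coarsest}. Suppose that it holds for $k-1$. By Lemma~\ref{lem:TG} and \eqref{eq:Related}, we can apply Lemma~\ref{lem:PR} with $q=8$ and $\delta=1/250$. Then $\vartheta=\frac79\cdot\frac{256}{250}<\frac45$, and $MG_k$ has contraction number
\[
 16\,(4/5)^{50}<2.3\cdot10^{-4}<\eta .
\]
For the outer iteration we apply Lemma~\ref{lem:PR} with $q=\kappa$ and $\delta=1/(6\kappa)$, in which case $\vartheta=1-1/\kappa$.
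\end{proof}

To count operations, suppose that the passage between the values at the nodes of a rule and the moments of degree $<m$ takes at most $c(m)$ operations per node, where $c\ge1$ is nondecreasing. For example, $c(m)=O(m^2)$ for arbitrary rules and $c(m)=O(m)$ for product rules. One source iteration for \eqref{eq:Discrete} consists of $M$ transport solves and two such transforms, and so takes $O(NMc(n))$ operations.

\begin{theorem}\label{thm:Cost}
The cycle $MG_J$ requires $O(M)$ transport solves, $O(M^{0.95})$ applications of $B$ and $O(NMc(n))$ further operations. For $0<\varepsilon<1$, the error in \eqref{eq:Discrete} is reduced by the factor $\varepsilon$ with
\[
 O\big(\kappa\log\kappa\,\log(\kappa/\varepsilon)\big)
\]
such cycles. If $\hl_0$ is constant and $B$ is given by Lemma~\ref{lem:B}, the total number of operations per cycle is
\[
 O\big(NMc(n)+NM^{0.95}\log(n+\tau)\big).
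\]
\end{theorem}
\begin{proof}
Let $M_k$ be the number of nodes of $\mu_k$. We have $n_k<8^{k-J+1}n$ and $n^2\le M$. If $\rho n_k>n$, then $8^{J-k}<8\rho$ and $M_k=M$. Otherwise $M_k\le(\rho n_k+2)^2\le4\rho^2n_k^2$. In both cases
\[
 M_k\le256\rho^2\,64^{k-J}M .
\]
Apart from the recursive calls and the applications of $B$, a call of $MG_k$ performs a bounded number of sweeps on $\mu_k$ and a bounded number of transforms of degree $<n_k$ on $\mu_k$ and $\mu_{k-1}$. It is called $50^{J-k}$ times, and
\[
 \sum_{k=0}^J50^{J-k}M_k\le256\rho^2M\sum_{j\ge0}(50/64)^j=O(M).
\]
The operator $B$ is applied $m_050^J\le50m_0\,n^{\log_850}$ times, and $\log_850<1.9$. The remaining assertions follow from \eqref{eq:Main} and Lemma~\ref{lem:B}.
\end{proof}

\begin{remark}
The norm in \eqref{eq:Main} dominates the collision energy $\|\cdot\|_L$, and it controls the $L_2$ norm even without absorption. Indeed, with $\sigma=\kappa\hl_n$, \eqref{eq:Hyp} implies $\sigma^{1/2}\|v-P_0v\|\le\kappa n\|v\|_L$. Together with \eqref{eq:Basic1} and Lemma~\ref{lem:Isotropic} this gives
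\[
 2^{-1/2}\tn{v}\le\sigma^{1/2}\|v\|\le C\kappa n(1+\kappa n^2\tau)\tn{v}.
\]
Measuring the error in $L_2$ therefore adds only $O(\kappa\log(\kappa n(1+\tau)))$ outer steps.
\end{remark}

\section{Concluding Remarks}\label{sec:Conclusions}
We have shown that angular multigrid can be made uniformly convergent in three dimensions, for Fokker--Planck as well as Henyey--Greenstein scattering, with a number of sweeps per digit that is bounded for media of bounded contrast. The proof of Theorem~\ref{thm:Main} uses no regularity of the solution or of the coefficients. The spatial scheme enters only through its tensor product form and \eqref{eq:D}, so the theorem holds for any one-dimensional operators with this property.

The result is one of asymptotic complexity. The oversampling factor $\rho$ that comes out of the proof is very large, we have not tried to optimize it or the cycle index, and we report no computations. Our analysis does not apply to the classical $V$-cycle, which halves the Legendre order and does not rescale the cross sections. Two extensions remain open: unstructured meshes, for which we have no substitute for Lemma~\ref{lem:Fourier}, and bounds that are independent of $\kappa$, which would be needed for media with voids.

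\end{document}
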